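\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Property}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\tr}{^{\mathsf{T}}}
\newcommand{\EX}{^{\mathrm{EX}}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bzero}{\mathbf{0}}

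\begin{document}

\title{Maximum Sum Rank Convolutional Codes\\ over Extensions of Polynomial Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maximum Sum Rank (MSR) convolutional codes over $\F_{q^M}$ tolerate the largest possible rank loss when a stream crosses a linearly coded network under a deadline. For length $n$, dimension $k$ and memory $m$, the known general construction requires $M\ge q^{n(m+2)-1}$. We construct MSR codes explicitly, for all parameters and every $q$, with $M=O(k(n-k)m^2\lceil\log_q nm\rceil)$. The codes come from Cauchy matrices whose entries are weighted by a concave function with logarithmically many slopes. We also show that, for $n\ge3$ and large $q$, random codes become MSR at the threshold $M=k(n-k)(m+1)-2$. A second explicit family meets this threshold asymptotically when $n$ is much larger than $km^2$.
\end{abstract}

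\section{Introduction}

A receiver of streaming data has to reconstruct every source packet within a fixed delay. When the packets pass through a network that applies linear coding over $\F_q$, failed links appear to the receiver as a loss of rank in the transfer matrix. Mahmood, Badr and Khisti~\cite{mbk} showed that the loss a convolutional code can withstand is determined by its column sum rank distance. They called a code Maximum Sum Rank (MSR) if this distance is optimal up to the memory $m$. Their main theorem constructs MSR codes of length $n$ and dimension $k$ over $\F_{q^M}$ with
\begin{equation}\label{eq:old}
M=q^{n(m+2)-1}.
\end{equation}
A single code symbol then consists of exponentially many ground field symbols. This cost also matters for the burst-correcting codes~\cite{robin} and locally repairable convolutional codes~\cite{lrcc} that have MSR codes as constituents.

Almeida, Mart\'inez-Pe\~nas and Napp~\cite{amn} characterized systematic MSR encoders and found examples over smaller fields for particular parameters. We know of no general construction with $M$ polynomial in $n$ and $m$. For block codes the situation is much better, since $M=n$ suffices in the rank metric~\cite{gab} and, when $q$ exceeds the number of blocks, in the sum rank metric~\cite{lrs}. More is also known about the weaker requirement of optimal column Hamming distance. The construction in~\cite{grs} needs a large characteristic and the one in~\cite{anp} needs a doubly exponential field, but the weighted Reed--Solomon codes of Alfarano, Napp, Neri and Requena~\cite{wrs} need only a polynomial extension degree. Smaller fields are available when the delay is one~\cite{chen,dlss}.

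In this work we replace~\eqref{eq:old} by a polynomial bound for every $q,n,k$ and $m$. Let $\kappa=\min\{k,n-k\}$. We give two explicit families of MSR codes, with
\[
M=O\big(\lambda\,k(n-k)m^2\big)
\qquad\text{and}\qquad
M=\lambda\big(k(n-k)(m+1)+O(\kappa^2m^3)\big),
\]
where $\lambda=O(\lceil\log_q nm\rceil)$, and $\lambda=1$ once $q\ge 2n(m+1)$. The first family contains the main new idea. A common way to show that a minor is non-zero is to weight the entries so that a single term of the Leibniz formula dominates. We use much smaller weights, under which many terms can tie. We prove that the tied terms always add up to a product of Cauchy determinants. The second family adapts the weights of~\cite{wrs} to the rank metric.

To judge these bounds we determine when random codes are MSR. The threshold is $M=k(n-k)(m+1)-2$ for $n\ge3$ and large $q$. Our first family is within a factor $O(\lambda m)$ of it, and the second is within a factor $\lambda(1+O(\kappa m^2/n))$. We also prove that $M=n$ is impossible in general. The least possible $M$ remains open.

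Sections~\ref{sec:problem} and~\ref{sec:background} fix the model and collect the results we quote. Section~\ref{sec:matching} proves the combinatorial lemma on tied terms. Section~\ref{sec:sr} uses it to build matrices that stay super-regular under ground field transformations, and Section~\ref{sec:code} derives the codes. Random codes and the lower bound are treated in Section~\ref{sec:size}.

\section{Network Streaming Problem}\label{sec:problem}

We follow the model of~\cite{mbk}. Write $\K=\F_{q^M}$, and let $1\le k<n$ unless stated otherwise.

\subsection{Encoder}

A code $\mathcal C[n,k,m]$ is given by matrices $\bG_i\in\K^{k\times n}$, where $\rank\bG_0=k$ and $\bG_i=\bzero$ for $i>m$. It maps source packets $\bs_t\in\K^k$ to channel packets $\bx_t=\sum_{i=0}^t\bs_i\bG_{t-i}$. Equivalently, $\bx_{[0,j]}=\bs_{[0,j]}\bG_j\EX$, where
\[
\bG_j\EX=\begin{pmatrix}
\bG_0&\bG_1&\cdots&\bG_j\\
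&\bG_0&\cdots&\bG_{j-1}\\
&&\ddots&\vdots\\
&&&\bG_0
\end{pmatrix}.
\]
We also write $\bG(z)=\sum_i\bG_iz^i$.

\subsection{Network and Decoder}

At time $t$ the receiver learns $\bx_t\bA_t$, where $\bA_t$ is a known matrix over $\F_q$. After discarding dependent columns, we have $\bA_t\in\F_q^{n\times\rho_t}$ of rank $\rho_t$. The packet $\bs_t$ is due at time $t+T$.

Let $\rank\bx_t$ be the dimension over $\F_q$ of the span of the entries of $\bx_t$. The $j$-th column sum rank distance is
\[
d_R(j)=\min_{\bs_0\ne\bzero}\ \sum_{t=0}^j\rank\bx_t .
\]
Recovery of $\bs_0$ by time $T$ is guaranteed for all channels with $\sum_{t=0}^T(n-\rho_t)\le S$ exactly when $S<d_R(T)$~\cite[Theorem~2]{mbk}. Every code satisfies $d_R(j)\le(n-k)(j+1)+1$.

\begin{defn}
A code is \emph{$j$-MSR} if $d_R(j)=(n-k)(j+1)+1$.
\end{defn}

The MSR codes of~\cite{mbk} are the $m$-MSR codes of memory $m$. We treat the delay $T$ and the memory $m$ as separate parameters.

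\section{Background}\label{sec:background}

\subsection{A Determinant Criterion}

Let $\bA=\diag(\bA_0,\dots,\bA_j)$, where $\bA_t\in\F_q^{n\times\rho_t}$ has rank $\rho_t$. We call $\bA$ \emph{admissible of depth $j$} if
\begin{equation}\label{eq:adm}
\rho_0+\dots+\rho_t\le k(t+1),\qquad 0\le t\le j,
\end{equation}
with equality at $t=j$.

\begin{thm}[Mahmood et al., {\cite[Lemma~1 and Theorem~3]{mbk}}]\label{thm:crit}
A code is $j$-MSR if and only if $\bG_j\EX\bA$ is non-singular for every admissible $\bA$ of depth $j$. A $j$-MSR code is $i$-MSR for all $i\le j$.
\end{thm}

The determinant condition itself forces $\rank\bG_0=k$, as the case $\rho_0=\dots=\rho_j=k$ shows.

\subsection{Super-regular Matrices and Matchings}

A matrix is \emph{super-regular} if each square sub-matrix with a non-zero term in its Leibniz formula is non-singular. The basic example is the Cauchy matrix $(1/(x_i-y_j))$, where all the $x_i$ and $y_j$ are distinct.

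The terms of a determinant are indexed by perfect matchings. We use the duality theorem for the assignment problem~\cite[Chapter~17]{schrijver} in the following form. Suppose a bipartite graph with edge costs $c_{ij}$ has a perfect matching. Then there are real \emph{potentials} $\phi_i,\psi_j$ with $\phi_i+\psi_j\le c_{ij}$ on every edge, such that a perfect matching has minimum cost if and only if equality holds on all its edges. Edges on which equality holds are called \emph{tight}.

\section{Matchings with a Concave Cost}\label{sec:matching}

Fix $N\ge1$, and put $N_h=\lfloor N/2^h\rfloor$ and $H=\lfloor\log_2N\rfloor$. The sets $\{N_{h+1}+1,\dots,N_h\}$, for $0\le h\le H$, partition $\{1,\dots,N\}$. We call them \emph{scales}. Define
\begin{equation}\label{eq:w}
w(d)=d-1+\sum_{h=1}^{H}\min\{2d-2,\ 2N_h-1\}.
\end{equation}
As a function of a real variable, $w$ is concave, strictly increasing and piecewise affine. Its slope changes exactly at the points $N_h+\frac12$ with $1\le h\le H$, which separate the scales. Since $N_1+\dots+N_H\le N-1$, its values on $\{1,\dots,N\}$ are integers with
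\begin{equation}\label{eq:range}
0\le w(d)\le 3N-3 .
\end{equation}

\begin{prop}\label{prop:four}
Let $d,e,f$ be positive integers with $d+e+f\le N$. Then
\[
w(d)+w(d+e+f)\le w(d+e)+w(d+f).
\]
If equality holds, the four arguments lie in one scale.
\end{prop}

\begin{IEEEproof}
The values of the chord over $[d,d+e+f]$ at the interior points $d+e$ and $d+f$ add up to the left side. Concavity gives the inequality. In the case of equality $w$ meets the chord at an interior point, so it is affine on the whole interval.
\end{IEEEproof}

\begin{prop}\label{prop:three}
If $d_1,d_2,d_3$ lie in one scale, then $d=d_1+d_2-d_3$ satisfies $d\ge1$ and $w(d)\le w(d_1)+w(d_2)-w(d_3)$.
\end{prop}

\begin{IEEEproof}
For the scale with index $h$ we have $d\ge2(N_{h+1}+1)-N_h\ge1$. The affine piece of $w$ on this scale bounds $w$ from above everywhere, and its value at $d$ is $w(d_1)+w(d_2)-w(d_3)$.
\end{IEEEproof}

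The next lemma describes all matchings of minimum cost.

\begin{lem}\label{lem:match}
Let $u_1,\dots,u_l$ be distinct integers and let $v_1,\dots,v_l$ be distinct integers. Assume that every \emph{lag} $d_{ij}=v_j-u_i$ is at most $N$. Join row $i$ to column $j$ by an edge of cost $w(d_{ij})$ whenever $d_{ij}\ge1$, and assume that a perfect matching exists. Then the rows and columns have partitions $I_1,\dots,I_g$ and $J_1,\dots,J_g$, with $|I_b|=|J_b|$, such that
\begin{enumerate}
\item every pair in $I_b\times J_b$ is an edge;
\item the perfect matchings of minimum cost are exactly the bijections that map each $I_b$ onto $J_b$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
Fix potentials $\phi_i,\psi_j$. We first show, by induction on the length, that the lags on any cycle of tight edges lie in one scale.

Choose an edge $(i,j)$ of the cycle with the smallest lag $d$. Let $(i,j')$ and $(i',j)$ be its neighbours on the cycle. Their lags are $d+e$ and $d+f$, where $e,f>0$ because $v_j\ne v_{j'}$ and $u_i\ne u_{i'}$. Hence $(i',j')$ is an edge, of lag $d+e+f$, and
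\[
w(d+e+f)\ \ge\ \phi_{i'}+\psi_{j'}\ =\ w(d+e)+w(d+f)-w(d).
\]
By Property~\ref{prop:four} equality holds. So $(i',j')$ is tight and the four lags lie in one scale. This settles cycles of length four. In a longer cycle, replace the three edges by $(i',j')$ and apply the induction hypothesis.

Now renumber the columns so that the identity is a matching of minimum cost. Form a directed graph on $\{1,\dots,l\}$ with an arc $i\to j$ whenever $(i,j)$ is tight. Every vertex has a loop. Consider a strongly connected component. An arc $i\to j$ in it with $i\ne j$ lies on a simple directed cycle. Together with the loops at its vertices, that cycle gives a cycle of tight edges in the bipartite graph. Thus $d_{ii}$, $d_{ij}$ and $d_{jj}$ lie in one scale. By connectivity, the lags of all arcs in the component lie in one scale.

Let $i\to j\to j'$ be arcs in the component. We have $d_{ij'}=d_{ij}+d_{jj'}-d_{jj}$. By Property~\ref{prop:three}, the pair $(i,j')$ is an edge and
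\[
w(d_{ij'})\le w(d_{ij})+w(d_{jj'})-w(d_{jj})=\phi_i+\psi_{j'} .
\]
So $(i,j')$ is tight. The component is therefore transitive, and every ordered pair in it is an arc.

A permutation has minimum cost if and only if it uses only arcs. Such a permutation preserves the components, since each of its cycles lies in one of them. Conversely, we have shown that every permutation preserving the components uses only arcs. The components give the required partitions.
\end{IEEEproof}

\begin{rem}
It is classical that concave costs on the line favour nested matchings; see McCann~\cite{mccann}. A strictly concave cost would leave no ties, but an integer-valued one has range of order at least $N^2$. Lemma~\ref{lem:match} lets us work with the linear range~\eqref{eq:range}.
\end{rem}

\section{Preservation of Super-regularity}\label{sec:sr}

In this section $k$ and $n$ are arbitrary positive integers.

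\subsection{Weighted Cauchy Matrices}

Put
\[
N=(n+k-1)(T+1),\qquad \lambda=\lceil\log_q(N+2)\rceil .
\]
Choose a monic irreducible $p\in\F_q[X]$ of degree $\lambda$ such that the class $\omega$ of $X$ in $\F_q[X]/(p)$ is non-zero and has multiplicative order greater than $N$. Any primitive polynomial of degree $\lambda$ will do. For $1\le d\le N$, let $\beta_d\in\F_q[X]$ be the polynomial of degree less than $\lambda$ that represents $(1-\omega^d)^{-1}$.

We define a $k(T+1)\times n(T+1)$ matrix $\bT(X)$. Its rows are indexed by $(i,a)$ and its columns by $(t,c)$, where $0\le i,t\le T$, $0\le a<k$ and $0\le c<n$. Give them the positions
\[
u=i(n+k-1)+a,\qquad v=t(n+k-1)+k+c .
\]
The row positions are distinct, as are the column positions, and all lie in $[0,N]$. The lag $v-u$ is positive if and only if $t\ge i$. The entry in row $(i,a)$ and column $(t,c)$ is
\begin{equation}\label{eq:entry}
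\begin{cases}
p(X)^{W}\,\beta_{v-u}(X),& t\ge i,\\
0,&t<i,
\end{cases}
\end{equation}
where the weight $W$ is one of
\begin{align}
W_1&=w(v-u),\label{eq:W1}\\
W_2&=k\binom{t-i}{2}+(t-i)(k-1-a)+c.\label{eq:W2}
\end{align}
The entries depend on $i$ and $t$ only through $t-i$. Hence $\bT(X)$ is block upper triangular and block Toeplitz, with $k\times n$ blocks.

The first two terms of $W_2$ are the exponents used in~\cite{wrs}. The term $c$ scales the columns by successive powers, as in the rank extractor of Gabizon and Raz~\cite{gr}. Both weights are strictly increasing in $c$.

\subsection{Multiplication by Ground Field Matrices}

Let $\bA=\diag(\bA_0,\dots,\bA_T)$, where each $\bA_t\in\F_q^{n\times\rho_t}$ has rank $\rho_t$. The product $\bT(X)\bA$ also has zero blocks below the diagonal. A \emph{matching} of a square sub-matrix of $\bT(X)$ or $\bT(X)\bA$ is a bijection from its rows to its columns that avoids these blocks. In $\bT(X)$, the \emph{cost} of a matching is the sum of its weights.

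\begin{lem}\label{lem:lead}
Let $W$ be $W_1$ or $W_2$, and let $\bD$ be a square sub-matrix of $\bT(X)\bA$ that has a matching. Then $\det\bD\ne0$. The multiplicity of $p$ in $\det\bD$ is the cost of a matching in $\bT(X)$ that uses the same rows as $\bD$ and the same number of columns from each block.
\end{lem}

\begin{IEEEproof}
After deleting columns of $\bA$, we may assume that $\bD$ uses all of them. Elementary column operations on an $\bA_t$ multiply $\det\bD$ by a non-zero constant. As in~\cite[Lemma~3]{mbk}, we pass to echelon form, so that the topmost non-zero entries of the columns of $\bA_t$ equal $1$ and lie in distinct rows $c$. Let $\bD'$ be the sub-matrix of $\bT(X)$ on the rows of $\bD$ and these pivot columns $(t,c)$.

Consider a non-zero entry $p^W\beta_d$ of $\bD'$. Since the weights increase strictly with $c$, the corresponding entry of $\bD$ is congruent to it modulo $p^{W+1}$. Let $\nu$ be the minimum cost of a matching of $\bD'$. Then $p^\nu$ divides $\det\bD$, and
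\begin{equation}\label{eq:lead}
p^{-\nu}\det\bD\equiv\sum_{\sigma\text{ of cost }\nu}\operatorname{sgn}(\sigma)\prod_r\beta_{v_{\sigma(r)}-u_r}\pmod p .
\end{equation}

We claim that the matchings of cost $\nu$ are described by partitions as in Lemma~\ref{lem:match}. For $W_1$ this is the lemma itself. For $W_2$, number the rows by $r=ik+a$. Expanding~\eqref{eq:W2} shows that $W_2$ equals $-rt$, plus a function of the row, plus a function of the column. Suppose that a matching sends rows $r<r'$ to blocks $t>t'$. Exchanging their columns gives another matching and lowers the cost by $(r'-r)(t-t')>0$. So a matching of minimum cost assigns the rows to the blocks in sorted order, and this determines the set of rows assigned to each block. Permuting the columns within a block gives a matching of the same cost. This proves the claim.

It follows that the right side of~\eqref{eq:lead} equals, up to sign,
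\[
\prod_{b}\det\left(\frac{\omega^{u_r}}{\omega^{u_r}-\omega^{v_j}}\right)_{r\in I_b,\ j\in J_b}
\]
in $\F_q[X]/(p)$. Within one factor every $v_j$ exceeds every $u_r$, so all the positions are distinct elements of $[0,N]$. The corresponding powers of $\omega$ are distinct. Each factor is therefore the determinant of a Cauchy matrix with rescaled rows, and it is non-zero.
\end{IEEEproof}

\begin{thm}\label{thm:sr}
Let $W=W_1$ and $M\ge3\lambda N\min\{k,n\}(T+1)$. Let $\alpha$ be any element with $\K=\F_q(\alpha)$. Then $\bT(\alpha)\diag(\bA_0,\dots,\bA_T)$ is super-regular for all matrices $\bA_t$ over $\F_q$ of full column rank. In fact, every square sub-matrix that has a matching is non-singular.
\end{thm}

\begin{IEEEproof}
By~\eqref{eq:range}, the entries of $\bT(X)\bA$ have degree less than $3\lambda N$. A square sub-matrix has order at most $\min\{k,n\}(T+1)$. If it has a matching, then by Lemma~\ref{lem:lead} its determinant is a non-zero polynomial over $\F_q$ of degree less than $M$. Such a polynomial does not vanish at $\alpha$.
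\end{IEEEproof}

\begin{rem}
For $k=n$ and $T=m$, this gives matrices with the property of~\cite[Theorem~5]{mbk} whenever $M\ge6\lambda n^2(m+1)^2$, in place of~\eqref{eq:old}. The element $\alpha$ need not be primitive or normal. For $k=n=1$, it gives explicit $N\times N$ triangular Toeplitz super-regular matrices in every characteristic, with $M=3N^2\lceil\log_q(N+2)\rceil$.
\end{rem}

\subsection{Example Illustrating the Proof of Theorem~\ref{thm:sr}}

\begin{ex}
Let $k=n=1$ and $N=8$. The scales are $\{1\}$, $\{2\}$, $\{3,4\}$ and $\{5,6,7,8\}$, and $w$ takes the values $0,6,10,13,15,16,17,18$. The rows at positions $0,1,3$ and the columns at positions $4,6,7$ give
\[
\bD=\begin{pmatrix}
p^{13}\beta_4&p^{16}\beta_6&p^{17}\beta_7\\
p^{10}\beta_3&p^{15}\beta_5&p^{16}\beta_6\\
\beta_1&p^{10}\beta_3&p^{13}\beta_4
\end{pmatrix}.
\]
Two matchings have the minimum cost $32$. Their terms add up to $p^{32}\beta_1(\beta_6^2-\beta_5\beta_7)$. Modulo $p$, the last factor is a rescaled $2\times2$ Cauchy determinant, so the two terms do not cancel.
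\end{ex}

\section{Code Construction}\label{sec:code}

We return to $k<n$. Two reductions let us choose the smaller of $k$ and $n-k$ and shorten the memory without changing the field. Both have counterparts in the Hamming metric~\cite{grs}.

\begin{lem}\label{lem:dual}
A $T$-MSR code of length $n$ and dimension $n-k$ over $\K$ yields a $T$-MSR code of length $n$ and dimension $k$ over $\K$.
\end{lem}

\begin{IEEEproof}
Write the given generator as $\bH(z)=(\bH'\mid\bH'')$ with $\bH''$ square. The code is $0$-MSR, so $\bH''(0)$ is invertible. Put
\[
\bG(z)=\big(\bI_k\mid-(\bH''^{-1}\bH')\tr\big)\bmod z^{T+1}.
\]
Then $\rank\bG_0=k$ and $\bH(z)\bG(z)\tr\equiv\bzero\pmod{z^{T+1}}$.

Let $\bA$ be admissible of depth $T$ for dimension $k$, and suppose that $\bx_{[0,T]}=\bs_{[0,T]}\bG_T\EX$ satisfies $\bx_t\bA_t=\bzero$ for all $t$. Choose $\bB_t\in\F_q^{n\times(n-\rho_t)}$ of full column rank with $\bB_t\tr\bA_t=\bzero$. Then $\bx_t\tr=\bB_t\be_t$ for some column vector $\be_t$ over $\K$, and
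\[
\sum_{t=0}^j\bH_{j-t}\bB_t\be_t=\bzero,\qquad 0\le j\le T .
\]
With the equations and unknowns in reverse order, this system has matrix $\bH_T\EX\diag(\bB_T,\dots,\bB_0)$. By~\eqref{eq:adm}, the last $j+1$ of the $\rho_t$ add up to at least $k(j+1)$. So $\diag(\bB_T,\dots,\bB_0)$ is admissible for dimension $n-k$, and the system is non-singular. Hence $\bx_{[0,T]}=\bzero$ and $\bs_{[0,T]}=\bzero$. Theorem~\ref{thm:crit} completes the proof.
\end{IEEEproof}

\begin{lem}\label{lem:memory}
If $nm\ge(n-k)T$, then any $T$-MSR code yields a $T$-MSR code $\mathcal C[n,k,m]$ over the same field. If $nm<(n-k)T$, no such code exists.
\end{lem}

\begin{IEEEproof}
For $m\ge T$ we truncate $\bG(z)$ modulo $z^{T+1}$. Let $m<T$. The hypothesis reads $n(T-m)\le kT$. Selecting the last $kT$ columns of $\bG_{T-1}\EX$ is admissible, so its last $n(T-m)$ columns are independent by Theorem~\ref{thm:crit}. This matrix gives the contribution of $\bs_{[1,T]}$ to $\bx_{[1,T]}$. For every $\bs_0$ we can therefore solve for $\bs_{[1,T]}$ so that $\bx_{m+1}=\dots=\bx_T=\bzero$.

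Doing so for the $k$ unit vectors gives a $k\times k$ polynomial matrix $\bS(z)$ with $\bS(0)=\bI_k$, such that $\bS(z)\bG(z)\bmod z^{T+1}$ has degree at most $m$. This generator produces the same sequences $\bx_{[0,T]}$ with $\bs_0\ne\bzero$ as $\bG(z)$ does. So it is $T$-MSR.

Conversely, in a code of memory $m$, choose $\bs_0\ne\bzero$ so that $k-1$ entries of $\bx_0$ vanish, and let all later source packets be zero. This shows that $d_R(T)\le n-k+1+nm$. For a $T$-MSR code we obtain $(n-k)T\le nm$.
\end{IEEEproof}

We can now state the main result. The case $m=T$ replaces the field size of~\cite[Theorem~6]{mbk}.

\begin{thm}\label{thm:main}
Let $q$ be a prime power, $1\le k<n$ and $T\ge1$. Put $\kappa=\min\{k,n-k\}$ and
\begin{align*}
\lambda&=\big\lceil\log_q\big((n+\kappa-1)(T+1)+2\big)\big\rceil,\\
M_1&=3\lambda\,\kappa(n+\kappa-1)(T+1)^2,\\
M_2&=\lambda\left(\kappa(n-\kappa+1)(T+1)+\kappa^2\binom{T+2}{3}\right).
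\end{align*}
For every $M\ge\min\{M_1,M_2\}$ and every $m\ge(n-k)T/n$, there is a code $\mathcal C[n,k,m]$ over $\F_{q^M}$ with
\[
d_R(j)=(n-k)(j+1)+1,\qquad 0\le j\le T .
\]
Given an irreducible polynomial of degree $M$ over $\F_q$, the code is computed deterministically with a number of operations in $\F_q$ that is polynomial in $M$.
\end{thm}

\begin{IEEEproof}
By Lemmas~\ref{lem:dual} and~\ref{lem:memory}, we may assume that $k=\kappa$ and $m=T$. Let $\alpha$ be a root of the given polynomial and set $\bG_T\EX=\bT(\alpha)$. We use the weight $W_1$ if $M\ge M_1$, and $W_2$ otherwise.

Let $\bA$ be admissible of depth $T$. By~\eqref{eq:adm}, the main diagonal of the square matrix $\bT(X)\bA$ is a matching. If $M\ge M_1$, then $\bT(\alpha)\bA$ is non-singular by Theorem~\ref{thm:sr}.

Suppose instead that $M\ge M_2$ and $W=W_2$. Put $l=k(T+1)$ and $f=\det(\bT(X)\bA)$. By the Cauchy--Binet formula, $f$ is an $\F_q$-linear combination of the terms of those matchings in $\bT(X)$ that use $\rho_t$ distinct columns of block $t$, for each $t$. A term of cost $C$ has degree at most $\lambda C+l(\lambda-1)$.

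We compare the costs of two such matchings. Their sums of the indices $c$ differ by at most
\begin{equation}\label{eq:dim}
\sum_{t=0}^T\rho_t(n-\rho_t)=k(n-k)(T+1)-\sum_{t=0}^T(\rho_t-k)^2 .
\end{equation}
In row $(i,a)$, the remaining part of~\eqref{eq:W2} lies between $0$ and $k\binom{T-i+1}{2}$. These upper bounds add up to $k^2\binom{T+2}{3}$. The two costs thus differ by at most
\[
\Delta=k(n-k)(T+1)+k^2\binom{T+2}{3}.
\]
By Lemma~\ref{lem:lead}, we have $f=p^\nu f_0$, where $f_0\ne0$ and $\nu$ is one of these costs. Hence
\[
\deg f_0\le\lambda\Delta+l(\lambda-1)<\lambda(\Delta+l)=M_2\le M .
\]
Also $\deg p<M$, so $f(\alpha)\ne0$. In both cases Theorem~\ref{thm:crit} gives the stated distances.

It remains to bound the work, and we note that $n,T\le M$. If $\lambda\ge2$, then $q^\lambda\le(N+1)^2$ and $p$ is found by exhaustive search. If $\lambda=1$, then $p=X-\omega$ is found by testing at most $N^2+1$ non-zero elements, since at most $N^2$ elements have order at most $N$. The other steps are the evaluation of~\eqref{eq:entry} and linear algebra over $\K$.
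\end{IEEEproof}

\begin{rem}
For a given memory $m$ we may take $T=m+\lfloor km/(n-k)\rfloor$. The column sum rank is then optimal for as long as Lemma~\ref{lem:memory} permits, which can be well beyond the memory.
\end{rem}

\subsection{Numerical Results}

Table~\ref{tab:numbers} evaluates the bounds for $q=2$ and $T=m$. The last column is the existence bound of the next section. For very small parameters a computer search still does better, and $M=11$ is reported in~\cite{mbk} for the first two rows. The gain over~\eqref{eq:old} grows with $q$. For $q=256$ and parameters $[4,2,1]$, Theorem~\ref{thm:main} gives $M=16$, whereas~\eqref{eq:old} gives $M=2^{88}$.

\begin{table}[ht]
\centering
\caption{Sufficient extension degrees for $q=2$ and $T=m$.}
\label{tab:numbers}
\begin{tabular}{c|c|c|c|c}
$[n,k,m]$ & Bound~\eqref{eq:old} & $M_1$ & $M_2$ & Existence, by~\eqref{eq:exist}\\ \hline\hline
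$[4,2,1]$ & $2048$ & $480$ & $64$ & $18$\\
$[3,2,2]$ & $2048$ & $324$ & $52$ & $19$\\
$[8,4,7]$ & $2^{71}$ & $59136$ & $10528$ & $159$\\
$[4,2,63]$ & $2^{259}$ & $1105920$ & $1575936$ & $457$
\end{tabular}
\end{table}

\section{Field Size Requirements}\label{sec:size}

Let $Q=q^M$ and
\[
D=k(n-k)(T+1)-2 .
\]
The tools in this section are standard. Union bounds over determinants were used for rank metric block codes in~\cite{nhrr} and for Hamming metric convolutional codes in~\cite{lieb}. The hyperplane argument below is in the spirit of~\cite{ggy}. See also~\cite{chen} for a lower bound in the Hamming metric and~\cite{gruica} for the sparseness of optimal rank metric codes.

\begin{lem}\label{lem:hyper}
A uniformly random point of a finite-dimensional $\K$-vector space avoids $L$ distinct affine hyperplanes with probability at most $(Q-1)/L$.
\end{lem}

\begin{IEEEproof}
The number of hyperplanes through the point has mean $L/Q$. Two of them both contain it with probability at most $Q^{-2}$, so the variance is at most $L(Q-1)/Q^2$. Apply Chebyshev's inequality.
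\end{IEEEproof}

The number of $\rho$-dimensional subspaces of $\F_q^n$ lies between $q^{\rho(n-\rho)}$ and $3.5\,q^{\rho(n-\rho)}$. We regard their elements as column vectors and write $\bar U$ for the $\K$-span of a subspace $U$. In a $0$-MSR code, $\bG_0$ has rank $\min\{k,\dim U\}$ on $\bar U$. This has two consequences.
\begin{itemize}
\item For $\dim U=k-1$ there is a non-zero $\bs_U\in\K^k$, unique up to scaling, with $\bs_U\bG_0U=\bzero$. Distinct subspaces give non-proportional vectors, because $\dim(U+U')\ge k$.
\item For $\dim V=k+1$ there is a non-zero $\bh_V\in\bar V$, unique up to scaling, with $\bG_0\bh_V=\bzero$. Distinct subspaces give non-proportional vectors, because $\dim(V\cap V')\le k$.
\end{itemize}

\subsection{The Threshold for Random Codes}

\begin{thm}\label{thm:random}
Assume that $k(n-k)T\ge2$. Let $\pi$ be the probability that independent uniform matrices $\bG_0,\dots,\bG_T\in\K^{k\times n}$ define a $T$-MSR code. Then
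\[
1-k(T+1)\,8^{T+2}q^{D-M}\ \le\ \pi\ \le\ (T-1)!\,q^{M-D}+T\,q^{2-2k(n-k)} .
\]
In particular, for every $q$, a $T$-MSR code exists whenever
\begin{equation}\label{eq:exist}
M>D+\log_q\big(k(T+1)\,8^{T+2}\big).
\end{equation}
For fixed $n\ge3$, $k$, $T$ and $M$, as $q\to\infty$, we have $\pi\to1$ if $M>D$ and $\pi\to0$ if $M<D$.
\end{thm}

\begin{IEEEproof}
We begin with the lower bound on $\pi$. Call an admissible matrix of depth $j$ \emph{indecomposable} if~\eqref{eq:adm} is strict for all $t<j$. Cutting at the times of equality makes $\bG_T\EX\bA$ block triangular. Its diagonal blocks have the form $\bG_j\EX\bA'$, with $\bA'$ indecomposable and $j\le T$. It suffices to test these, and only the column spaces of their blocks matter.

For $j\ge1$, the numbers $e_t=\rho_t-k$ of an indecomposable matrix add up to zero and are not all zero. So $\sum_te_t^2\ge2$. By~\eqref{eq:dim} with $j$ in place of $T$, the number of tuples of column spaces is at most
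\[
3.5^{\,j+1}q^{k(n-k)(j+1)-2}\sum_{e\in\mathbb Z^{j+1}}2^{\,2-\sum_te_t^2}\ \le\ 4\cdot8^{j+1}q^D,
\]
where we used $\sum_{e\in\mathbb Z}2^{-e^2}<2.2$. The last bound also holds for $j=0$, since $k(n-k)\le D$. In total at most $8^{T+2}q^D$ determinants have to be tested. Each is a polynomial over $\F_q$ of degree at most $k(T+1)$ in the entries of the $\bG_i$. It is not the zero polynomial, because Theorem~\ref{thm:main} gives a point over some extension at which it does not vanish. The Schwartz--Zippel lemma and the union bound now give the lower bound.

For the upper bound, fix a $\bG_0$ that is $0$-MSR, since otherwise the code is not $T$-MSR. Fix also the vectors $\bs_U$ and $\bh_V$. Let $\mathcal P$ be the set of tuples $(U_0,\dots,U_T)$ of subspaces of $\F_q^n$ with dimensions $(k-1,k,\dots,k,k+1)$. Then $|\mathcal P|\ge q^D$, and the number of pairs of \emph{ends} $(U_0,U_T)$ is some $E\ge q^{2k(n-k)-2}$.

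For a tuple in $\mathcal P$, let the columns of $\bA_t$ be a basis of $U_t$. Put $\bs_0=\bs_{U_0}$ and $\bh=\bh_{U_T}$, and for $0<t<T$ put
\[
\bZ_t=\bA_t(\bG_0\bA_t)^{-1},\qquad \bs_t=-\sum_{i<t}\bs_i\bG_{t-i}\bZ_t .
\]
Then $\bx_t\bA_t=\bzero$ for all $t<T$. The kernel of $\bG_0$ on $\bar U_T$ is spanned by $\bh$. So we can choose $\bs_T$ with $\bx_T\bA_T=\bzero$ provided that
\begin{equation}\label{eq:hyper}
\bs_0\bG_T\bh+\gamma=0,\qquad\text{where}\quad \gamma=\sum_{i=1}^{T-1}\bs_i\bG_{T-i}\bh .
\end{equation}
In that case $\bG_T\EX\bA$ is singular. Hence, for given $\bG_1,\dots,\bG_{T-1}$, the matrix $\bG_T$ of a $T$-MSR code avoids all the affine hyperplanes~\eqref{eq:hyper}. Two tuples give the same hyperplane only if they have the same ends and the same value of $\gamma$.

View $\gamma$ as a polynomial of degree at most $T$ in the entries of $\bG_1,\dots,\bG_{T-1}$. We claim that, for given ends, at most $(T-1)!$ tuples share this polynomial. This is clear for $T=1$. For $T\ge2$, substitute $\bG_1=\by\bz$, with a column $\by$ and a row $\bz$ of indeterminates, and $\bG_i=\bzero$ for $1<i<T$. Then
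\[
\gamma=(-1)^{T-1}(\bs_0\by)(\bz\bh)\prod_{t=1}^{T-1}\bz\bZ_t\by .
\]
By unique factorization into linear forms in $\bz$ over $\K(\by)$, this determines the vectors $\bZ_t\by$ up to order and scaling. The identity $\bG_0\bZ_t\by=\by$ fixes the scaling. So the matrices $\bZ_t$, and with them the subspaces $U_t$, are determined up to order. This proves the claim.

Let $C$ be the number of ordered pairs of tuples that give the same hyperplane. The claim and the Schwartz--Zippel lemma give
\[
\mathbb E[C]\le(T-1)!\,|\mathcal P|+\frac{T|\mathcal P|^2}{EQ}.
\]
By the Cauchy--Schwarz inequality there are at least $|\mathcal P|^2/C$ distinct hyperplanes. By Lemma~\ref{lem:hyper}, the probability that $\bG_T$ avoids them is at most $Q\,\mathbb E[C]/|\mathcal P|^2$. This gives the upper bound.
\end{IEEEproof}

Since $n+\kappa\le3(n-\kappa)$, the explicit degrees satisfy $M_1\le9\lambda(T+1)(D+2)$ and $M_2=\lambda(D+2)(1+O(\kappa T^2/n))$. These are the comparisons made in the introduction.

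\subsection{A Lower Bound}

\begin{thm}\label{thm:lower}
If a $T$-MSR code with $T\ge1$ exists over $\F_{q^M}$, then
\[
M\ge\max\Big\{n,\ 2\Big(1-\frac1\kappa\Big)(n-\kappa)\Big\}.
\]
\end{thm}

\begin{IEEEproof}
The block code generated by $\bG_0$ has rank distance $n-k+1$. The Singleton bound $d_R\le\min\{1,M/n\}(n-k)+1$ of~\cite{gab} then gives $M\ge n$.

For the second bound we may assume that $T=1$ and, by Lemma~\ref{lem:dual}, that $2\le k=\kappa\le n/2$. By~\eqref{eq:hyper}, we have $\bs_U\bG_1\bh_V\ne0$ for all $U$ and $V$ of dimensions $k-1$ and $k+1$.

Let $V$ range over the subspaces that contain a fixed two-dimensional subspace. There are at least $q^{(k-1)(n-k-1)}$ of them. Suppose that $\bG_1\bh_V=\mu\bG_1\bh_{V'}$ for two of them and some $\mu\in\K$. Then both $\bG_0$ and $\bG_1$ annihilate $\bh_V-\mu\bh_{V'}$. This vector lies in the $\K$-span of $V+V'$, which has dimension at most $2k$. Theorem~\ref{thm:crit} with $(\rho_0,\rho_1)=(0,2k)$ shows that the vector is zero, so $V=V'$.

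The non-zero multiples of the vectors $\bG_1\bh_V$ thus give at least $(Q-1)q^{(k-1)(n-k-1)}$ points $\by\in\K^k$. They avoid all the hyperplanes $\bs_U\by=0$, of which there are at least $q^{(k-1)(n-k+1)}$. Lemma~\ref{lem:hyper} gives $q^{2(k-1)(n-k)}\le Q^k$, as required.
\end{IEEEproof}

For example, $n=16$ and $k=4$ require $M\ge18$ for every $q$, although optimal block codes exist with $M=16$. Theorems~\ref{thm:random} and~\ref{thm:lower} together show that the least extension degree is $\Theta(n)$ when $\kappa$ and $T$ are fixed.

\section{Conclusion}

MSR codes can be constructed explicitly over extensions of polynomial degree, for every ground field, rate and delay, and with the least memory that the delay allows. The construction permits ties among the leading terms of a minor and arranges for them to form Cauchy determinants.

Two gaps remain. At constant rate, our explicit degree exceeds the threshold for random codes by a factor of order $\lambda T$. That threshold in turn exceeds our lower bound by a factor of order $\kappa T$. We do not know whether structured convolutional codes can improve on random ones by such a factor, as Gabidulin codes do in the block setting.

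\begin{thebibliography}{99}

\bibitem{mbk}
R.~Mahmood, A.~Badr, and A.~Khisti, ``Convolutional codes with maximum column sum rank for network streaming,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~6, 2016. arXiv:1506.03792.

\bibitem{robin}
R.~Mahmood, A.~Badr, and A.~Khisti, ``Streaming codes for multiplicative-matrix channels with burst rank loss,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018.

\bibitem{lrcc}
U.~Mart\'inez-Pe\~nas and D.~Napp, ``Locally repairable convolutional codes with sliding window repair,'' arXiv:1901.02073, 2019.

\bibitem{amn}
P.~Almeida, U.~Mart\'inez-Pe\~nas, and D.~Napp, ``Systematic maximum sum rank codes,'' \emph{Finite Fields Appl.}, vol.~65, 2020. arXiv:2001.07198.

\bibitem{gab}
E.~M. Gabidulin, ``Theory of codes with maximum rank distance,'' \emph{Probl. Inf. Transm.}, vol.~21, no.~1, pp.~1--12, 1985.

\bibitem{lrs}
U.~Mart\'inez-Pe\~nas, ``Skew and linearized Reed--Solomon codes and maximum sum rank distance codes over any division ring,'' \emph{J. Algebra}, vol.~504, pp.~587--612, 2018.

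\bibitem{grs}
H.~Gluesing-Luerssen, J.~Rosenthal, and R.~Smarandache, ``Strongly-MDS convolutional codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~2, pp.~584--598, 2006.

\bibitem{anp}
P.~Almeida, D.~Napp, and R.~Pinto, ``A new class of superregular matrices and MDP convolutional codes,'' \emph{Linear Algebra Appl.}, vol.~439, pp.~2145--2157, 2013.

\bibitem{wrs}
G.~N. Alfarano, D.~Napp, A.~Neri, and V.~Requena, ``Weighted Reed--Solomon convolutional codes,'' arXiv:2012.11417, 2020.

\bibitem{chen}
Z.~Chen, ``A lower bound on the field size of convolutional codes with a maximum distance profile and an improved construction,'' arXiv:2305.08388, 2023.

\bibitem{dlss}
S.~Dang, J.~Lieb, P.~Soto, and A.~Sprintson, ``Design of MDP convolutional codes and maximally recoverable codes through the lens of matrix completion,'' arXiv:2604.21544, 2026.

\bibitem{schrijver}
A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

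\bibitem{mccann}
R.~J. McCann, ``Exact solutions to the transportation problem on the line,'' \emph{Proc. R. Soc. Lond. A}, vol.~455, pp.~1341--1380, 1999.

\bibitem{gr}
A.~Gabizon and R.~Raz, ``Deterministic extractors for affine sources over large fields,'' \emph{Combinatorica}, vol.~28, pp.~415--440, 2008.

\bibitem{nhrr}
A.~Neri, A.-L. Horlemann-Trautmann, T.~Randrianarisoa, and J.~Rosenthal, ``On the genericity of maximum rank distance and Gabidulin codes,'' \emph{Des. Codes Cryptogr.}, vol.~86, pp.~341--363, 2018.

\bibitem{lieb}
J.~Lieb, ``Necessary field size and probability for MDP and complete MDP convolutional codes,'' arXiv:1808.03074, 2018.

\bibitem{ggy}
S.~Gopi, V.~Guruswami, and S.~Yekhanin, ``Maximally recoverable LRCs: A field size lower bound and constructions for few heavy parities,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~10, 2020.

\bibitem{gruica}
A.~Gruica and A.~Ravagnani, ``Common complements of linear subspaces and the sparseness of MRD codes,'' \emph{SIAM J. Appl. Algebra Geom.}, vol.~6, no.~2, 2022.

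\end{thebibliography}

\end{document}
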